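# Complexity of Treedepth on Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The treedepth of a graph is the least number of ranks that can be assigned to its vertices so that every connected subgraph has a unique vertex of highest rank. It has been known since the 1990s that treedepth can be computed in polynomial time on graphs of bounded treewidth, and the fastest known algorithm takes time $n^{O(w^2)}$ at treewidth $w$. However, it has remained open whether the exponent must depend on $w$ at all. We show that the quadratic exponent is optimal: under the Exponential Time Hypothesis, no algorithm runs in time $f(w)\cdot n^{o(w^2)}$, even if a path decomposition of width $w$ is given. We also prove that the problem is XALP-complete when parameterized by treewidth and XNLP-complete when parameterized by pathwidth. In particular, it is W[$i$]-hard for every $i$.

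## 1 Introduction

Many graph algorithms delete a few vertices and then recurse on the remaining components. The least possible depth of such a recursion, counted in deleted vertices, is the *treedepth* of the graph. This notion arose in sparse matrix factorization [19], has been studied as the vertex ranking number [4], and is central to the theory of sparse graphs [17]. The Treedepth problem asks whether a given $n$-vertex graph has treedepth at most a given integer $b$.

The problem is NP-complete [19, 4]. Bonnet, Neuen and Sokołowski [9] showed that it requires time $2^{\Omega(n)}$ under the Exponential Time Hypothesis (ETH). More recently, Kühn [14] proved NP-hardness under Turing reductions on planar graphs of maximum degree three, and Bonnet [8] ruled out constant-factor approximation in polynomial time unless P = NP. On the positive side, Treedepth is fixed-parameter tractable (FPT) when parameterized by $b$ [20], even in polynomial space [16], and it has been studied with the vertex cover number as the parameter [13].

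The problem can be solved in linear time on trees [21], so it is natural to parameterize it by the treewidth $w$. Bodlaender et al. [4] gave a polynomial algorithm for each fixed $w$. The best running time known is $2^{O(wb)}\cdot n$, due to Reidl, Rossmanith, Sánchez Villaamil and Sikdar [20]. As treedepth is $O(w\log n)$, this amounts to $n^{O(w^2)}$. The lower bounds above leave room for an algorithm running in time $2^{O(w)}\cdot n$, and to the best of our knowledge it has remained open whether the problem is FPT for this parameter.

Our first main contribution is a lower bound that matches the algorithm of Reidl et al. Under ETH, the exponent of $n$ must be $\Omega(w^2)$, already on graphs of pathwidth $w$. Note that a bag of a decomposition has only $w+1$ vertices. The second factor $w$ appears because each of these vertices can transmit $\Theta(w\log n)$ bits, one for each rank.

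Our second main contribution is an exact classification in parameterized complexity. We show that Treedepth is XALP-complete for the parameter treewidth and XNLP-complete for the parameter pathwidth. This rules out an FPT algorithm unless FPT = W[1]. It also gives evidence that the running time $2^{O(wb)}\cdot n^{O(1)}$ cannot be achieved in polynomial space.

Our approach comes from the work of Bliem and Woltran [2] on secure sets, another problem that is FPT in the solution size and polynomial for each fixed treewidth. They prove W[1]-hardness for treewidth by starting from Minimum Maximum Outdegree [1, 22], where the weight of each edge is charged to one endpoint and vertices have bounded capacity. They simulate these charges with annotated vertices, and then remove the annotations by gadgets that exploit a tight budget and preserve bounded treewidth. We follow this plan, but we let each edge *split* its weight between its endpoints, and we store the resulting charges in the binary digits of a set of ranks.

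We use three further known ideas. Visible ranks come from algorithms for ranking trees [12, 21]. Cliques that force a separator to take the highest ranks appear in earlier hardness proofs, most closely in [9]. Constraint satisfaction on a three-dimensional grid as a source of quadratic exponents is due to Marx and Sidiropoulos [15].

Section 2 provides the background. In Section 3 we prove the lower bound on the exponent by a chain of reductions. Section 4 reuses these reductions for the completeness results, and Section 5 concludes.

## 2 Background

Graphs are simple and undirected unless stated otherwise, and logarithms have base 2. A vertex is *complete* to a set if it is adjacent to all elements of the set.

**Definition 1.** A *ranking* of a graph $G$ is a map $\rho:V(G)\to\{1,2,\dots\}$ such that every connected subgraph has a unique vertex of highest rank, called its *top*. Equivalently, every path between two distinct vertices of equal rank contains a vertex of higher rank. The *height* of $\rho$ is its highest rank. The *treedepth* $\operatorname{td}(G)$ is the least height of a ranking of $G$.

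Our main problem is the following.

> **Treedepth**
> *Input:* A graph $G$ and an integer $b$.
> *Question:* Does $G$ have a ranking of height at most $b$?

**Observation 2.**

1. Every ranking of $G$ uses at least $\operatorname{td}(G)$ distinct ranks.
2. A path on $m$ vertices can be ranked using $j$ given ranks iff $m<2^j$.
3. Adding a vertex that is complete to $V(G)$ increases the treedepth by exactly one.

*Proof.* The first claim holds since only the order of the ranks matters. The second follows by induction after deleting the top. For the third, the new vertex cannot share its rank with another vertex, and we may always give it a new highest rank. ∎

We need three auxiliary problems. The first allows lower bounds on ranks, which we call *floors*.

> **Treedepth$^{\mathrm F}$**
> *Input:* A graph $G$, an integer $b$ and a floor $\varphi(v)\in\{0,\dots,b\}$ for each vertex $v$.
> *Question:* Is there a ranking $\rho$ with $\varphi(v)<\rho(v)\le b$ for all $v$?

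For the second problem, a *network* is a directed multigraph $H$ without loops whose underlying multigraph is connected, together with the following integers. Each vertex $v$ has an *exponent* $D_v\ge1$. Each edge $e$ has a *step* $2^{s_e}$ with $s_e\ge1$, a *range* $m_e\ge0$, a *tail offset* $a_e^-\ge0$ and a *head offset* $a_e^+\ge0$. If $e$ receives the *value* $j\in\{0,\dots,m_e\}$, then it puts the *load*
$$(a_e^++j)\,2^{s_e}\ \text{ on its head}\qquad\text{and}\qquad(a_e^-+m_e-j)\,2^{s_e}\ \text{ on its tail.}$$

We require networks to be *stacked*: whenever two edges both enter $v$ or both leave $v$, the largest load that one of them can put on $v$ is smaller than the step of the other. The binary expansions of two such loads then have no 1 in a common position.

> **Load Splitting**
> *Input:* A network $H$.
> *Question:* Can the edges be given values so that the total load on each vertex $v$ is at most $2^{D_v}-2$?

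An edge of range 1 without offsets charges its whole weight to one endpoint, just like an edge in Minimum Maximum Outdegree.

> **Binary CSP**
> *Input:* A connected graph $F$, a number $B=2^d$ with $d\ge1$, and for each edge of $F$ a set of permitted pairs over $\{0,\dots,B-1\}$.
> *Question:* Can the vertices be given values in $\{0,\dots,B-1\}$ so that every edge receives a permitted pair?

We call the vertices of $F$ *variables* and its edges *constraints*.

A *tree decomposition* of $G$ is a tree whose nodes carry *bags* of vertices of $G$, such that every edge of $G$ lies in a bag and the bags containing any given vertex form a nonempty subtree. It is a *path decomposition* if the tree is a path. Its *width* is the largest bag size minus one. *Treewidth* and *pathwidth* are the least widths of such decompositions. A graph of treewidth $w$ has treedepth at most $(w+1)(1+\log n)$ [5].

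**Observation 3.** Let $G$ arise from $G_0$ by adding disjoint vertex sets, called *pieces*, with no edges between different pieces. Let a tree decomposition of $G_0$ of width $w$ be given. Suppose that the neighbors of each piece lie in a common bag, and that each piece has a path decomposition with bags of size at most $a$. Then $G$ has a tree decomposition of width at most $w+a$, which is a path decomposition if the given one is.

*Proof.* For each piece, take a bag containing its neighbors and add it to all bags of the piece. Insert the resulting sequence next to that bag. ∎

We use ETH in the following form, which follows from the Sparsification Lemma [11] and the linear-size reductions in [10]: there is $\delta>0$ such that 3-colorability of $N$-vertex graphs of maximum degree four cannot be decided in time $O(2^{\delta N})$.

The class XNLP consists of the problems with parameter $k$ that a nondeterministic machine can solve in time $f(k)\,n^{O(1)}$ and space $f(k)\log n$, for a computable $f$ [7]. The class XALP is obtained by also giving the machine a stack, which does not count toward the space [6]. Hardness for either class implies W[$i$]-hardness for all $i$ [7, 6]. In this paper, hardness refers to FPT reductions. When the parameter is treewidth or pathwidth, a corresponding decomposition is part of the input.

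## 3 The Exponent of Treedepth on Bounded Treewidth

In this section we prove the following theorem.

**Theorem 4.** Assuming ETH, there is $\varepsilon>0$ such that Treedepth cannot be solved in time $f(w)\cdot n^{\varepsilon w^2+O(1)}$ for any function $f$, even if a path decomposition of width $w$ is given.

Together with [20], this shows that the optimal exponent is $\Theta(w^2)$ for both treewidth and pathwidth. Our chain of reductions leads from 3-coloring through Binary CSP, Load Splitting and Treedepth$^{\mathrm F}$ to Treedepth. We first prove each step correct and then bound the size and width of the result.

### 3.1 Hardness of Layered Constraint Satisfaction

**Definition 5.** Let $\Delta\ge2$ and $L\ge1$. A Binary CSP instance is *$(\Delta,L)$-layered* if $F$ has maximum degree at most $\Delta$ and the following data are given.

- Each variable $p$ has a *layer* $\lambda(p)\in\{1,\dots,L+1\}$. The layers of adjacent variables differ by exactly one.
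- The variables are partitioned into *columns*. Each column consists of $L$ variables that occupy $L$ consecutive layers.
- Each constraint is *owned* by the column of one of its two variables.

The $k\times k\times k$ grid is $(6,k)$-layered as follows. The point $(i,j,l)$ lies in column $(i,j)$ and has layer $l+((i+j)\bmod 2)$. We number the columns $1,\dots,k^2$ row by row, and each constraint is owned by the smallest column that it meets.

The next lemma is essentially the three-dimensional case of a result in [15]. We include a short proof.

**Lemma 6.** Let $k\ge2$, let $R$ be an $N$-vertex graph of maximum degree at most four, and let $\nu=\lceil N/k^2\rceil$. In time $2^{O(\nu)}(kN)^{O(1)}$ we can compute a Binary CSP instance on the $k\times k\times k$ grid with $d=42\nu$ that is positive iff $R$ is 3-colorable.

*Proof.* Place the vertices of $R$ on the points $(i,j,1)$, at most $\nu$ on each, and orient the edges of $R$ arbitrarily. We route an edge from $(i,j,1)$ to $(i',j',1)$ along the straight segments
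$$(i,j,1)\to(i,j,l)\to(i,j',l)\to(i',j',l)\to(i',j',1).$$

We choose $l$ greedily so that at most $8\nu$ edges share the pair $(i,l)$ and at most $8\nu$ edges share the pair $(j',l)$. This is possible because fewer than $4k\nu$ earlier edges have the same $i$, so they exclude fewer than $k/2$ choices of $l$, and the same holds for $j'$. Every grid point then lies on at most $4\nu+8\nu+8\nu$ routes.

For a point $p$, let $S_p$ consist of the vertices placed on $p$ and the start vertices of all routes through $p$. Then $|S_p|\le21\nu$, so $d$ bits can encode a coloring of $S_p$. A pair of values for adjacent points $p,q$ is permitted if they encode proper 3-colorings of $R[S_p]$ and $R[S_q]$ that agree on $S_p\cap S_q$.

A 3-coloring of $R$ clearly gives a solution. Conversely, the points $p$ with $u\in S_p$ form a nonempty connected set for every vertex $u$, so a solution gives $u$ a single color. Both ends of each edge of $R$ lie in a common set $S_p$, so this coloring is proper. ∎

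### 3.2 Reduction to Load Splitting

The idea is to let the value of each variable circulate in the network. Different layers use different binary digits, so all $L$ variables of a column can pass through one vertex without interfering. To check a constraint, we combine two values into one number and exclude the forbidden numbers one at a time.

**Definition 7.** Given a $(\Delta,L)$-layered instance, we construct a network $H$. Let $M=B^2$. Offsets are zero unless specified. A *line* of a variable $p$ is an edge with step $B^{\lambda(p)}$ and range $B-1$.

For each column, with lowest layer $\lambda_0$, we introduce *junctions* $J_0,\dots,J_{\Delta-1}$, with indices modulo $\Delta$. Their exponent is given by $2^{D_v}=B^{\lambda_0+L}$. For $0\le i<\Delta-1$, we add a *dummy edge* of step 2 and range 0 from $J_i$ to $J_{i+1}$. For each variable $p$ of the column, we label the constraints at $p$ with distinct numbers from $\{0,\dots,\Delta-1\}$. For each unused number $i$, we add a line of $p$ from $J_i$ to $J_{i+1}$.

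Now consider a constraint between $p$ and $q$, where $\lambda(q)=\lambda(p)+1$, and let $U=B^{\lambda(p)}$. Let $z_1,\dots,z_r$ be the numbers $x+By$ for which the pair of values $x$ for $p$ and $y$ for $q$ is forbidden. The *cell* of the constraint consists of new vertices $g_0,h_0,g_1,h_1,\dots,g_r,h_r$. We set $2^{D_v}=MU$ for $g_0$ and $h_r$, and $2^{D_v}=2MU$ for the other vertices. We add the following edges.

- For $0\le i\le r$, a *main edge* from $g_i$ to $h_i$ with step $U$ and range $M-1$. If $i>0$, its tail offset is $z_i+1$. If $i<r$, its head offset is $M-z_{i+1}$.
- For $1\le i\le r$, two edges from $h_{i-1}$ to $g_i$: a *coarse edge* with step $MU$ and range 1, and a *fine edge* with step $U$ and range $M-2$.
- A line of $p$ from $J_i$ to $g_0$ and a line of $p$ from $h_r$ to $J_{i+1}$. Here $i$ is the label of the constraint at $p$, and the junctions are those of the column of $p$. We add two lines of $q$ in the same way.

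This network is stacked. Indeed, the lines entering a vertex have distinct layers, as do those leaving it, and $(B-1)B^\lambda<B^{\lambda+1}$. Moreover, $(M-2)U<MU$, and dummy edges have load zero.

**Lemma 8.** The Binary CSP instance is positive iff $H$ is a positive instance of Load Splitting.

*Proof.* Fix values for the edges, and call the value of an edge times its step its *flow*. Let $\operatorname{in}(v)$ and $\operatorname{out}(v)$ be the total flow entering and leaving $v$. The load on $v$ is $\operatorname{in}(v)-\operatorname{out}(v)+C_v$, where
$$C_v=\sum_{e\text{ enters }v}a_e^+2^{s_e}+\sum_{e\text{ leaves }v}(a_e^-+m_e)2^{s_e}.$$

Within a cell, let $\eta_i=(M-1-z_i)U$. The middle column of the following table is a direct calculation. The last column follows because all flows at $v$, as well as $\eta_i$, are multiples of $B^{\lambda_0}\ge2$ or $U\ge2$, respectively.

| vertex $v$ | $C_v$ | load at most $2^{D_v}-2$ iff |
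|---|---|---|
| junction | $2^{D_v}-B^{\lambda_0}$ | $\operatorname{in}(v)\le\operatorname{out}(v)$ |
| $g_0$ or $h_r$ | $2^{D_v}-U$ | $\operatorname{in}(v)\le\operatorname{out}(v)$ |
| $h_{i-1}$, $1\le i\le r$ | $2^{D_v}-U+\eta_i$ | $\operatorname{in}(v)+\eta_i\le\operatorname{out}(v)$ |
| $g_i$, $1\le i\le r$ | $2^{D_v}-U-\eta_i$ | $\operatorname{in}(v)-\eta_i\le\operatorname{out}(v)$ |

Summed over all vertices, the left-hand sides equal the right-hand sides. Hence the values form a solution iff all these inequalities hold with equality.

*"If" direction.* Take a solution of $H$. Since expansions in base $B$ are unique, the two lines of a variable at a junction have the same value.

Consider a cell whose incoming lines have values $x$ and $y$, and let $\zeta_i$ be the value of its $i$-th main edge. Equality at $g_0$ gives $\zeta_0=x+By$. Let $\alpha$ and $\beta$ be the values of the coarse and fine edges from $h_{i-1}$ to $g_i$. Equality at these two vertices gives
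$$\zeta_{i-1}+M-1-z_i\;=\;M\alpha+\beta\;=\;\zeta_i+M-1-z_i.\tag{1}$$
The possible values of $M\alpha+\beta$ are exactly the integers in $\{0,\dots,2M-2\}\setminus\{M-1\}$. Thus $\zeta_i=\zeta_{i-1}\ne z_i$. It follows that the pair $(x,y)$ is permitted, and equality at $h_r$ shows that the outgoing lines again have values $x$ and $y$.

Therefore all lines of a variable have a common value, and these values satisfy every constraint.

*"Only if" direction.* Given a solution of the CSP, give each line the value of its variable, and give all main edges of a cell the value $x+By$. This number differs from every $z_i$, so $\alpha$ and $\beta$ can be chosen to satisfy (1). Then equality holds at every vertex. ∎

### 3.3 Reduction to Treedepth With Floors

We will replace each edge of the network by a path, and force one vertex of this path to take a high rank. The position of that vertex is the value of the edge. What remains around a network vertex is a star of paths, and we first show that ranking it checks the load.

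A *spider* consists of a *center* with floor 0 and disjoint paths, called *legs*, each attached to the center at one end. Legs may be empty. All vertices of a leg have the same floor $s$. The leg has *step* $2^s$, and its *load* is $2^s$ times its number of vertices. The spider is *stacked* if its legs can be divided into two *bundles* so that, of any two legs in one bundle, one has a load smaller than the step of the other.

**Lemma 9.** Let $D\ge1$. A stacked spider has a ranking of height at most $D$ that respects its floors iff the total load of its legs is at most $2^D-2$.

*Proof.* A vertex of a leg is *visible* if its rank exceeds the ranks of all vertices of the leg that are closer to the center. We then also call its rank visible in that leg. Suppose that each leg is properly ranked and that the center has rank $r$. By the path characterization in Definition 1, we have a ranking of the spider iff

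$(*)$ the rank $r$ is visible in no leg, and each rank above $r$ is visible in at most one leg.

We give rank $j$ the *weight* $2^{j-1}$.

*"Only if" direction.* Consider a leg with floor $s$, and cut it into stretches that each begin at a visible vertex. If that vertex has rank $j$, then the other vertices of the stretch have ranks in $\{s+1,\dots,j-1\}$. By Observation 2, the stretch has at most $2^{j-s-1}$ vertices. So the load of the leg is at most the total weight of its visible ranks.

Let $\ell_i$ be the load of leg $i$, let $u_i$ be the total weight of its visible ranks above $r$, and let $x_i=\max\{0,\ell_i-u_i\}$. By $(*)$ and the previous paragraph,
$$\sum_iu_i\le2^D-2^r\qquad\text{and}\qquad x_i<2^{r-1}.$$
Moreover, $x_i\le\ell_i$. Also $x_i$ is a multiple of the step of leg $i$, since both $\ell_i$ and $u_i$ are. Hence the numbers $x_i$ within one bundle have pairwise disjoint sets of binary digits, and their sum is at most $2^{r-1}-1$. The total load is therefore at most $2^D-2^r+2(2^{r-1}-1)=2^D-2$.

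*"If" direction.* Write the load of a leg with floor $s$ as $\sum_{j\in I}2^{j-1}$, so that $I\subseteq\{s+1,\dots,D\}$. Starting at the center, cut the leg into stretches of $2^{j-s-1}$ vertices, for $j\in I$ in increasing order. Give the first vertex of such a stretch the rank $j$, and rank its other vertices with $\{s+1,\dots,j-1\}$. This is a ranking of the leg whose set of visible ranks is $I$.

Within a bundle, these sets are disjoint. Their union is thus the set of binary digits of the total load of the bundle. Let $\alpha$ and $\beta$ be the two total loads. As $\alpha+\beta\ne2^D-1$, there is a largest $r\in\{1,\dots,D\}$ such that $\alpha$ and $\beta$ have the same digit of weight $2^{r-1}$. This digit is 0, since otherwise $\alpha+\beta\ge2^D$. Giving the center rank $r$ satisfies $(*)$. ∎

The next lemma selects exactly one vertex from each of several paths.

**Lemma 10.** Let $\kappa\ge1$. Suppose a graph contains pairwise disjoint cliques $Q',Q''$ and paths $P_1,\dots,P_\kappa$. Let both cliques have $\kappa+1$ vertices, all with floor $b'$. Let the first vertex of each path be complete to $Q'$ and the last vertex be complete to $Q''$.

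Consider a ranking of height at most $b'+2\kappa+1$ that respects the floors, and let $x_i$ be the top of $P_i$. Let $C$ be a connected subgraph that avoids $Q'\cup Q''\cup\{x_1,\dots,x_\kappa\}$ and has a vertex complete to $Q'$ or to $Q''$. Then all ranks in $C$ are at most $b'$.

*Proof.* The $2\kappa+2$ clique vertices have ranks in the set $I=\{b'+1,\dots,b'+2\kappa+1\}$, so some rank occurs in both cliques. Call such a rank *shared*. Each $P_i$ connects the two vertices of any shared rank, so $x_i$ is higher than every shared rank.

Fix $q\in Q'$ of shared rank. For $i\ne j$, the connected subgraph on $P_i\cup\{q\}\cup P_j$ has a unique top, so $x_i$ and $x_j$ have different ranks. Also, no clique vertex has the rank of $x_i$, since it is adjacent to $P_i$. Hence $Q'\cup\{x_1,\dots,x_\kappa\}$ uses every rank in $I$, and so does $Q''\cup\{x_1,\dots,x_\kappa\}$.

By symmetry, assume that $C$ has a vertex complete to $Q'$, and suppose that the top of $C$ has a rank in $I$. If this is the rank of some $q'\in Q'$, then $C\cup\{q'\}$ is connected and has two vertices of highest rank. Otherwise it is the rank of some $x_i$, and the same holds for $C\cup\{q\}\cup P_i$. Both cases are impossible. ∎

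We apply this lemma recursively. A *cut tree* of a network $H$ is a rooted binary tree whose nodes are sets of vertices inducing connected subnetworks. Its root is $V(H)$, its leaves are singletons, and the two children of each inner node $t$ partition $t$. Let $E_t$ be the set of edges between these children, and let $\kappa_t=|E_t|\ge1$. Every edge of $H$ lies in exactly one set $E_t$. The *cost* of the cut tree is the maximum, over all root-to-leaf paths, of the sum of $2\kappa_t+1$ over the inner nodes of the path.

**Definition 11.** Let a network $H$, a cut tree, and an integer $D$ that is at least every $D_v$ and every $s_e$ be given. Let $b$ be $D$ plus the cost of the cut tree. The root has *budget* $b$, and both children of a node $t$ with budget $b_t$ have budget $b_t-2\kappa_t-1$. Thus all budgets are at least $D$. We write $b_v$ for the budget of the leaf $\{v\}$.

We construct a graph $G$ with floors as follows.

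- Every vertex $v$ of $H$ is a vertex of $G$ with floor 0. We attach to it $b_v-D_v$ *pendant* vertices with floors $D_v,\dots,b_v-1$.
- Every edge $e$ of $H$ is replaced by its *wire*, a path of $a_e^-+(m_e+1)+a_e^+$ new vertices with floor $s_e$. Its first vertex is adjacent to the tail of $e$ and its last vertex to the head. The *core* of the wire is obtained by omitting the first $a_e^-$ and the last $a_e^+$ vertices.
- For each inner node $t$ and each child $t'$ of $t$, we add a clique $Q_{t'}$ of $\kappa_t+1$ vertices with floor $b_{t'}$. For each $e\in E_t$ with endpoint $v\in t'$, we make both $v$ and the end of the core of $e$ on the side of $v$ complete to $Q_{t'}$. We call the two cliques added for the children of $t$ the *cliques of $t$*.

**Lemma 12.** The network $H$ is a positive instance of Load Splitting iff $G$, with its floors and the bound $b$, is a positive instance of Treedepth$^{\mathrm F}$.

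*Proof.* We identify the value $j$ of an edge $e$ with the core vertex $x_e$ that has exactly $j$ core vertices on the side of the head. Deleting $x_e$ from the wire leaves a leg at each endpoint of $e$. The load of this leg equals the load that $e$ puts on the endpoint.

Let $t$ be a node, and suppose that $x_e$ has been chosen for all edges with exactly one endpoint in $t$. These edges belong to the sets $E_{\hat t}$ of proper ancestors $\hat t$ of $t$. Let $G_t$ be the subgraph of $G$ induced by

- the vertices in $t$ and their pendant vertices,
- the wires of the edges with both endpoints in $t$,
- the legs at $t$ of the edges with exactly one endpoint in $t$, and
- the cliques of $t$ and of its descendants.

The graph $G_t$ is connected, because $t$ induces a connected subnetwork and each of these cliques is adjacent to a vertex of $t$. At the root, $G_t=G$. At a leaf $\{v\}$, the graph consists of a spider with center $v$ and the pendant vertices of $v$. This spider is stacked, with the entering and the leaving edges as its bundles.

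*"If" direction.* Fix a ranking of $G$ of height at most $b$ that respects the floors, and let $x_e$ be the top of the core of $e$. We show from the root downward that all ranks in $G_t$ are at most $b_t$. This holds at the root. If it holds at $t$, we apply Lemma 10 inside $G_t$ to the cliques of $t$ and the cores of the edges in $E_t$. For each child $t'$, the graph $G_{t'}$ can serve as $C$, so its ranks are at most $b_{t'}$.

At a leaf $\{v\}$, the pendant vertex with floor $b_v-1$, if there is one, has rank $b_v$. All other vertices of $G_{\{v\}}$ then have lower rank. Deleting this pendant vertex and repeating the argument shows that the spider has height at most $D_v$. By Lemma 9, the load on $v$ is at most $2^{D_v}-2$.

*"Only if" direction.* A solution of $H$ determines all vertices $x_e$. We rank each $G_t$ with height at most $b_t$, starting at the leaves. At a leaf $\{v\}$, we rank the spider by Lemma 9 and give the pendant vertices the ranks $D_v+1,\dots,b_v$.

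Let $t$ have children $t'$ and $t''$. Deleting $X=\{x_e\mid e\in E_t\}$ from $G_t$ leaves $G_{t'}\cup Q_{t'}$ and $G_{t''}\cup Q_{t''}$, with no edges between them. We keep the rankings of $G_{t'}$ and $G_{t''}$. Each clique receives the ranks $b_{t'}+1,\dots,b_{t'}+\kappa_t+1$, and $X$ receives the remaining $\kappa_t$ ranks up to $b_t$. Every connected subgraph then has a unique top. The floors in $X$ are respected since $s_e\le D\le b_{t'}$. ∎

### 3.4 Reduction to Treedepth

A floor $s$ can be enforced by attaching a graph of treedepth $s$. A path would be too large for our purposes, and a clique too wide. We therefore use a graph between these extremes.

**Definition 13.** Fix an integer $\theta\ge1$. For $s\ge1$, write $s=q\theta+r$ with $0\le r<\theta$. The graph $Y_s$ consists of a row of $2^q-1$ cliques of size $\theta$, with all edges between consecutive cliques, and $r$ further vertices that are adjacent to all other vertices.

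Given a graph $G$ with floors, we obtain $G^*$ as follows. For each vertex $v$ with floor $s\ge1$, we add a copy of $Y_s$ and make $v$ complete to it.

The graph $Y_s$ has fewer than $\theta\,2^{s/\theta}$ vertices and a path decomposition with bags of size at most $3\theta$.

**Lemma 14.** The graph $G$ has a ranking of height at most $b$ that respects its floors iff $\operatorname{td}(G^*)\le b$.

*Proof.* We first show that $\operatorname{td}(Y_s)=s$. By Observation 2, it suffices to show that a row of $2^q-1$ cliques has treedepth $q\theta$. For the upper bound, give the middle clique the $\theta$ highest ranks and recurse.

For the lower bound, take any ranking and choose a clique $K$ of the row whose lowest rank is as large as possible. Any vertex of $K$ can be joined to any other vertex of the row by a path whose inner vertices are the lowest vertices of their cliques. Hence each of the $\theta$ ranks in $K$ occurs only once in the row. One side of $K$ has at least $2^{q-1}-1$ cliques and, by induction, uses at least $(q-1)\theta$ further ranks.

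*"Only if" direction.* Extend the ranking of $G$ by ranking each copy of $Y_s$ with $1,\dots,s$. Consider a connected subgraph that is not contained in one copy. It meets $G$ in a connected set, and it contains the attachment vertex of each copy that it meets. Its top in $G$ is therefore its unique top.

*"If" direction.* Given a ranking of $G^*$, assign to $v\in V(G)$ the highest rank that occurs on $v$ and its copy of $Y_s$, if any. By Observation 2, this exceeds the floor of $v$. A connected subgraph of $G$, together with the copies attached to it, is connected in $G^*$. So the new assignment is a ranking of $G$. ∎

### 3.5 Bounding the Size and the Width

It remains to choose the cut tree for the network $H$ of Definition 7. The *group* of a column consists of its junctions and the vertices of the cells that it owns. Groups induce connected subnetworks. An *outer tree* is defined like a cut tree, except that its leaves are the groups. We call its inner nodes *outer nodes*.

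We extend an outer tree to a cut tree by treating each group as follows.

1. Split off its at most $\Delta L$ cells one at a time. Each split has $\kappa_t\le4$.
2. Split off the junctions $J_0,J_1,\dots$ one at a time. Each split has $\kappa_t\le2L+1$.
3. Halve each cell recursively along the order $g_0,h_0,\dots,g_r,h_r$. Each split has $\kappa_t\le2$, and the depth of this recursion is at most $\lceil\log(2M+2)\rceil\le2d+2$.

The dummy edges ensure that all nodes in the first two steps are connected. The three steps add $O(\Delta L+d)$ to the cost. We apply Definition 11 with $D=(L+2)d+1$, and then Definition 13.

The width of the result is governed by a small part of $G$. For a column $c$, let $Z_c$ consist of

- the vertices $g_0$ and $h_r$ of the cells owned by $c$,
- the first and last vertices of the wires of all lines incident to these cells and of all edges between junctions of $c$, and
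- the cliques of the nodes that are split in steps 1 and 2 for the group of $c$.

Then $|Z_c|=O(\Delta L)$. The *skeleton* is the subgraph of $G$ induced by the junctions, the sets $Z_c$ and the cliques of the outer nodes. We add to it an edge between $g_0$ and $h_r$ for each cell, and an edge between the two ends of each of the above wires if they are distinct.

Apart from the edges inside a set $Z_c$ or inside a clique, the skeleton has only two kinds of edges:

- **(S1)** edges from $Z_c$ to junctions of $c$, or to junctions of a column that meets a constraint owned by $c$;
- **(S2)** edges from the cliques of an outer node $t$ to the endpoints and wire ends of edges in $E_t$.

Note that each edge in such a set $E_t$ is a line between a cell and a junction of a column other than the owner of the cell.

**Lemma 15.** Let a $(\Delta,L)$-layered instance, an outer tree of cost $\gamma$ and an integer $\theta\ge1$ be given. Then $(G^*,b)$ is an equivalent instance of Treedepth with $b\le\gamma+O(L(\Delta+d))$. It can be computed in time polynomial in $\Delta\,|V(F)|\,B\,\theta\,2^{b/\theta}$.

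Moreover, a tree or path decomposition of the skeleton of width $\omega$ can be turned, in polynomial time, into a decomposition of $G^*$ of the same kind and of width at most $\omega+3\theta+11$.

*Proof.* Equivalence follows from Lemmas 8, 12 and 14, and the bound on $b$ from the choice of $D$ and of the cut tree.

The network has $O(\Delta|V(F)|M)$ vertices and edges, and each wire has at most $3M$ vertices. The cliques have at most $4|E(H)|$ vertices in total. Each network vertex has at most $b$ pendant vertices, and $b\le\theta\,2^{b/\theta}$. Passing to $G^*$ multiplies the number of vertices by at most $\theta\,2^{b/\theta}$. The construction is explicit, so the time bound follows.

For the width, we apply Observation 3 three times. In the first round, there are two kinds of pieces.

- The interior of the wire of a line or dummy edge is a path. Its neighbors are the two ends of the wire, which share a bag.
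- For each cell, one piece consists of its vertices other than $g_0,h_r$, its internal wires and its cliques from step 3. Its neighbors are $g_0$ and $h_r$, which share a bag. Each pair of consecutive cell vertices is separated at exactly one node of step 3. The cliques of that node have at most six vertices in total and are adjacent only to this pair and the wires between them. Keeping these at most eight vertices in the bag while walking along the wires gives a path decomposition with bags of size at most ten.

The second round adds the pendant vertices, with $a=1$. The third adds the graphs $Y_s$, with $a=3\theta$. ∎

*Proof of Theorem 4.* Let $k\ge2$, and apply Lemma 6 to an $N$-vertex graph of maximum degree four. We obtain a $(6,k)$-layered instance with $d=42\nu$.

The outer tree splits off the groups of the columns $1,2,\dots,k^2-1$ in this order. The remaining groups always induce a connected subnetwork, because the remaining columns form a connected part of the $k\times k$ grid. When column $c$ is split off, $E_t$ consists of lines between cells owned by $c$ and junctions of the columns $c+1$ and $c+k$. Hence $\kappa_t\le4k$, and the outer tree has cost $O(k^3)$.

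For each column $c$, form a bag from $Z_c$, the cliques of the outer node that splits off $c$ (if any), and the junctions of all existing columns among $c,\dots,c+k$. By (S1) and (S2), these bags form a path decomposition of the skeleton. Its width is $O(k)$.

Now apply Lemma 15 with $\theta=k$. We have $b=O(k^3+k\nu)$, so $b/\theta=O(k^2+\nu)$. Thus there is an absolute constant $C$ such that $G^*$ has
$$n\le2^{C(k^2+\nu)}$$
vertices and a path decomposition of width $w\le Ck$, and both can be computed in time $2^{C(k^2+\nu)}N^{O(1)}$.

Let $\delta$ be the constant from ETH, and put $\varepsilon=\delta/(4C^3)$. Suppose that Treedepth can be solved in time $f(w)\cdot n^{\varepsilon w^2+a}$ for a constant $a\ge1$. Fix $k$ so large that $aC/k^2\le\delta/4$. Then $f(w)$ is bounded by a constant and $n=O(2^{CN/k^2})$. So we can decide 3-colorability in time
$$2^{(\varepsilon C^2k^2+a)\,CN/k^2}\cdot N^{O(1)}\le2^{\delta N/2}\cdot N^{O(1)},$$
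which contradicts ETH. ∎

## 4 Parameterized Complexity of Treedepth

We now determine the complexity classes to which the problem belongs.

**Theorem 16.** Treedepth is XALP-complete when parameterized by treewidth, and XNLP-complete when parameterized by pathwidth.

We first prove hardness by reusing the reductions of Section 3, and then give a nondeterministic algorithm for membership.

### 4.1 Hardness for XALP and XNLP

We reduce from the following problem.

> **Tree-Chained CSP**
> *Input:* A tree $T$ of maximum degree at most three, and a Binary CSP instance with $k$ variables for each node of $T$. Two distinct variables share a constraint iff their nodes are equal or adjacent.
> *Question:* Is the instance positive?

With parameter $k$, this problem is XALP-hard, as it expresses Tree-Chained Multicolor Clique [6]. If $T$ is a path, it is XNLP-hard, as it expresses Chained Multicolored Clique [7]. In both cases, a variable selects a vertex from one color class.

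**Lemma 17.** There is an FPT reduction from Tree-Chained CSP to Treedepth that also produces a tree decomposition of width $O(k^3)$. If $T$ is a path, then this is a path decomposition.

*Proof.* Let $n_0$ be the input size. We may assume $k\ge2$. Root $T$ at a node of degree at most one.

We first make the instance layered. The original variables get layer 1. Each constraint is replaced by a new variable in layer 2, whose value encodes a pair of values, and by two new constraints. These require that the encoded pair is permitted and that it agrees with the respective original variable. Every variable forms its own column, and each constraint is owned by its new variable. This gives an equivalent $(4k,1)$-layered instance with $d=O(\log n_0)$.

For a node $\tau$ of $T$, let the *region* $R_\tau$ be the union of the groups of the following variables: the original variables of $\tau$, and the new variables for pairs within $\tau$ or between $\tau$ and its parent. Each region consists of $O(k^2)$ groups and induces a connected subnetwork. Regions of adjacent nodes are joined by exactly $2k^2$ lines, and there are no other edges between regions.

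We build the outer tree in two phases.

1. A tree with $m\ge2$ nodes and maximum degree at most three has an edge whose removal leaves two parts with at most $(2m+1)/3$ nodes each. We split $T$ recursively at such edges, and split the corresponding unions of regions in the same way. This has depth $O(\log n_0)$, and each split has $\kappa_t=2k^2$.
2. Within a region, we split off one group at a time so that the rest stays connected. This takes $O(k^2)$ splits, each with $\kappa_t\le8k$.

The cost is $O(k^2\log n_0+k^3)$. We apply Lemma 15 with $\theta=k^2$. Then $2^{b/\theta}=2^{O(k)}n_0^{O(1)}$, so the reduction runs in FPT time.

Let $X_\tau$ consist of the junctions and the sets $Z_c$ of the columns in $R_\tau$, the cliques of the nodes of the second phase inside $R_\tau$, and the cliques of the node that splits $T$ between $\tau$ and its parent. These sets partition the skeleton and have size $O(k^3)$. By (S1) and (S2), every edge of the skeleton lies inside some $X_\tau$ or joins $X_\tau$ to the set of the parent of $\tau$.

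Giving each $\tau$ the union of these two sets as its bag, and the root just its own set, yields a decomposition of the skeleton along $T$ of width $O(k^3)$. Lemma 15 completes the proof. ∎

### 4.2 A Nondeterministic Algorithm for Treedepth

Membership follows from a nondeterministic version of the known dynamic programming algorithms [4, 20].

**Lemma 18.** Treedepth is in XALP when parameterized by treewidth, and in XNLP when parameterized by pathwidth.

*Proof.* Let $w$ be the width of the given decomposition. If $b\ge(w+1)(1+\log n)$, we accept. Otherwise we guess ranks in $\{1,\dots,b\}$ while traversing the decomposition. An assignment of ranks is a ranking iff, for each $r$, no component of the subgraph induced by the ranks at most $r$ contains two vertices of rank $r$. We refer to these components as the components at *level* $r$.

Root the decomposition, at an end if it is a path. For a node $t$, consider the subgraph induced by the bags at and below $t$, and call its vertices outside the bag of $t$ *forgotten*. The *summary* at $t$ consists of

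- the ranks of the vertices in the bag,
- for each level $r$, the partition of the bag vertices of rank at most $r$ given by the components of this subgraph at level $r$, and
- for each class at level $r$, a counter for the forgotten vertices of rank $r$ in its component.

We reject as soon as a counter exceeds one. A summary thus takes $f(w)\log n$ bits for a computable $f$.

To obtain the summary at $t$, we guess the ranks in its bag and start with the components of the bag itself, with all counters zero. For each child, we compute its summary and check that the ranks agree on the common vertices. We then forget each vertex $v$ of the child's bag that is not in the bag of $t$. To do so, we increment the counter of its class at the level of its rank and delete $v$ from all classes. An empty class corresponds to a finished component and is dropped. Finally, at each level we merge the child's classes with the current classes that they intersect, and add up their counters. This is correct because the subgraphs involved overlap only in the bag of $t$, so no forgotten vertex is counted twice.

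At the root we forget all remaining vertices. A counter exceeds one at some point iff the guessed assignment is not a ranking.

The machine runs in polynomial time and keeps the unfinished summaries of ancestors on its stack. In a path decomposition, we compute the summary of the only child first, so no stack is needed. ∎

Lemmas 17 and 18 prove Theorem 16.

The Slice-wise Polynomial Space Conjecture [18, 7] states that no XNLP-hard problem with parameter $k$ can be solved in time $n^{f(k)}$ and space $f(k)\,n^{O(1)}$ simultaneously. Such bounds carry over along FPT reductions. Since we may assume $b=O(w\log n)$, we obtain the following.

**Corollary 19.** Treedepth is W[$i$]-hard for every $i$ when parameterized by pathwidth or treewidth. Unless the Slice-wise Polynomial Space Conjecture fails, it cannot be solved in time $2^{O(wb)}\cdot n^{O(1)}$ and polynomial space.

## 5 Conclusion

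We have determined the complexity of computing treedepth on graphs of bounded treewidth. Under ETH, the optimal running time at treewidth or pathwidth $w$ is $n^{\Theta(w^2)}$, so the algorithm of Reidl et al. is optimal up to the constant in the exponent. The problem is moreover XALP-complete for treewidth and XNLP-complete for pathwidth.

Several questions remain. Our cells contain many disjoint cycles, so our results do not decide whether Treedepth is FPT in the feedback vertex number. Our gadgets also use large cliques and vertices of high degree, and it would be interesting to know whether the quadratic exponent is still necessary on planar graphs or on graphs of bounded degree. Finally, Load Splitting may be a useful starting point for other problems whose solutions expose a set of logarithmically many labels at each vertex.
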